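# Exact small value asymptotics for Brownian intersection local times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=\int\prod_{i=1}^m L_i(x)^{q_i}dx$, where the $L_i$ are the local times of $m\ge2$ independent linear Brownian motions, stopped at time 1 or on leaving $(-1,1)$. For all positive $q_1\ge\dots\ge q_m$ we prove that $\mathbb P(X<\varepsilon)\sim C\varepsilon^{2/(1+q_1+q_2)}$, identify $C$, and give an expansion beyond the leading term. Previous results were estimates up to constants. For $m\ge3$ our result also corrects the exponent stated by Mörters and Ortgiese.

## 1. Introduction and results

Let $B_1,\dots,B_m$, $m\ge2$, be independent standard Brownian motions on $\mathbb R$ started at 0. We treat two cases together:

* **(E)** $T_i$ is the exit time of $B_i$ from $(-1,1)$;
* **(F)** $T_i=1$.

Let $L_i(x)$ be the local time (occupation density) of $B_i$ at level $x$ and time $T_i$. For $q_1,\dots,q_m>0$ put
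$$X=\int_{\mathbb R}\prod_{i=1}^mL_i(x)^{q_i}\,dx .$$

### Previous results

Wenbo Li asked for the behaviour of $\mathbb P(X<\varepsilon)$ as $\varepsilon\downarrow0$. The main theorem of Mörters and Ortgiese [MO, Theorem 2] states that, in both cases and for $q_i\ge1$,
$$\mathbb P(X<\varepsilon)\asymp\varepsilon^{2/(1+q_1+\dots+q_m)}.\tag{1.1}$$
Chen and Song [CS] gave a different proof of the bounds $c\varepsilon^{2/3}\le \mathbb P(X\le\varepsilon)\le C\varepsilon^{2/3}$ for $m=2$, $q_1=q_2=1$ in case (F). Hong and Yu [HY] recently found an exact constant for a different functional, the collision local time. To my knowledge, the existence of a limiting constant for $X$ was not known for any choice of parameters.

### New results

The variable $\ell_i=L_i(0)$ has density $f$, and for $z<1$ it has moments $\mu(z)=\mathbb E\,\ell_i^{-z}$, where
$$\text{(E)}\quad f(a)=e^{-a},\quad \mu(z)=\Gamma(1-z);$$
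$$\text{(F)}\quad f(a)=\sqrt{2/\pi}\,e^{-a^2/2},\quad \mu(z)=2^{-z/2}\pi^{-1/2}\,\Gamma\big(\tfrac{1-z}2\big).$$

Write $\mathrm{BESQ}^d_a$ for the squared Bessel process of dimension $d$ started at $a$. Let $Q_a$ be the law of the following field $(Y(x))_{x\in\mathbb R}$. Its two halves $(Y(x))_{x\ge0}$ and $(Y(-x))_{x\geq0}$ are a $\mathrm{BESQ}^2_a$ and an independent $\mathrm{BESQ}^0_a$. A fair coin, the *orientation*, decides which is which. Define
$$\kappa(p,q)=\int_0^\infty\!\!\int_0^\infty (Q_a\otimes Q_b)\Big(\int_{\mathbb R}Y_1(x)^pY_2(x)^q\,dx<1\Big)\,da\,db .$$

**Theorem 1.** Let $m\ge2$ and $q_1\ge\dots\ge q_m>0$. Put $\alpha=2/(1+q_1+q_2)$, and let $N$ be the number of pairs $i<j$ with $q_i+q_j=q_1+q_2$. Then $0<\kappa(q_1,q_2)<\infty$. In both cases there is $c>0$ such that
$$\mathbb P(X<\varepsilon)=N\,\kappa(q_1,q_2)\,f(0)^2\prod_{i=3}^m\mu(\alpha q_i)\;\varepsilon^{\alpha}\,\big(1+O(\varepsilon^c)\big).$$

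For $m=2$ this turns (1.1) into an exact asymptotic formula and removes the restriction $q_i\geq 1$.

For $m\ge3$ it shows that **the lower bound in (1.1) is false** and the upper bound is not sharp. The error is in [MO, Section 3.2]. There $B_1$ and $B_2$ are forced apart after a short initial phase, and it is asserted that $X$ does not increase afterwards. However, $B_3,\dots,B_m$ are free to return to the small overlap of the first two ranges, and they typically build up local times of order one there.

Theorem 1 is the first term of an expansion. For nonempty $S\subset[m]=\{1,\dots,m\}$ let
$$\gamma_S=1+\sum_{i\in S}q_i,\qquad \alpha_S=\frac{|S|}{\gamma_S},\qquad\text{and put}\qquad \beta=\min_{|S|\ge2}\frac{|S|+1}{\gamma_S}.$$
In the ordering of Theorem 1 we have $\alpha q_i<1$ for $i\ge2$. Hence $\alpha=\min_{|S|\ge2}\alpha_S$, the minimum is attained exactly at the $N$ pairs above, and $\beta>\alpha$.

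**Theorem 2.** Let $\mathcal E=\{\alpha_S:|S|\ge2\}\cap(0,\beta)$. In both cases there are polynomials $P_\lambda$ of degree at most $m-2$ such that, for every $\sigma<\beta$,
$$\mathbb P(X<\varepsilon)=\sum_{\lambda\in\mathcal E}P_\lambda(\log\varepsilon)\,\varepsilon^\lambda+O(\varepsilon^\sigma).$$
Suppose $\lambda\in\mathcal E$ satisfies
$$\lambda q_i<1\quad\text{whenever } |S|\ge2,\ \alpha_S=\lambda,\ i\notin S.\tag{1.2}$$
Then $P_\lambda$ is the constant
$$P_\lambda=\sum_{|S|\geq2:\ \alpha_S=\lambda}\kappa_S\,f(0)^{|S|}\prod_{i\notin S}\mu(\lambda q_i).\tag{1.3}$$
The real number $\kappa_S$, given by (4.6), depends only on the multiset $(q_i)_{i\in S}$ and is the same in cases (E) and (F). For pairs, $\kappa_{\{i,j\}}=\kappa(q_i,q_j)>0$.

For the classical intersection local time all $q_i$ equal 1. Then $\beta=1$ and (1.2) always holds, which gives the following.

**Corollary 3.** There are universal constants $\kappa_2=\kappa(1,1)>0,\ \kappa_3,\kappa_4,\dots$ such that, in both cases, for all $m\ge2$ and $\delta>0$,
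$$\mathbb P\Big(\int L_1\cdots L_m\,dx<\varepsilon\Big)=\sum_{k=2}^m\binom mk\kappa_k\,f(0)^k\,\mu\Big(\frac k{k+1}\Big)^{m-k}\varepsilon^{k/(k+1)}+O(\varepsilon^{1-\delta}).$$

Thus the exponent is $2/3$ for every $m$, where (1.1) gives $2/(m+1)$. We make no claim about the signs or non-vanishing of $\kappa_k$ for $k\ge3$.

We also describe how the rare event occurs.

**Theorem 4.** Conditionally on $\{X<\varepsilon\}$, the vector $\ell=(\ell_1,\dots,\ell_m)$ converges in law as $\varepsilon\downarrow0$. In the limit, one of the $N$ pairs is chosen uniformly and its two coordinates are zero. Given the pair, the other coordinates are independent, with densities $a^{-\alpha q_i}f(a)/\mu(\alpha q_i)$.

**Method.** We compare the local times with independent fields of law $Q_{a_i}$. These fields, and the fixed-time identity in Lemma 5, appear in Najnudel's work on Brownian penalisation [N]. For the comparison model we continue the Mellin transform to $\operatorname{Re}s<\beta$, using the classical devices of Hepp sectors and contour shifting (for the latter see [FGD]). The main estimate, Lemma 7, bounds the effect of replacing one field by a constant.

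From now on the $q_i$ are in arbitrary order. We write $\gamma_l=\gamma_{[l]}$ and $\gamma=\gamma_m$.

## 2. Local times near the origin

We use the following standard facts; see [RY, Chapter XI] and [PY].

* *Ray–Knight theorems.* At the hitting time of $h>0$, the local time at level $h-x$ is a $\mathrm{BESQ}^2_0$ for $0\le x\le h$, and it continues as a $\mathrm{BESQ}^0$. When the local time at 0 first exceeds $u$, the two halves of the local time field are independent $\mathrm{BESQ}^0_u$ processes.
* The set $\{L_i>0\}$ is an interval containing 0, and $\sup_xL_i(x)$ has all moments.
* $\mathrm{BESQ}^2$ is the squared norm of planar Brownian motion. It is reversible with respect to Lebesgue measure.
* If $\zeta$ is the extinction time of a $\mathrm{BESQ}^0_a$, then $a/(2\zeta)$ is standard exponential. Given $\zeta$, the process is the squared norm of a four-dimensional Brownian bridge of duration $\zeta$ from a point of norm $\sqrt a$ to 0.
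* Under $Q_a$, $Y(x)$ has mean $a+|x|$, and $cY(\cdot/c)$ has law $Q_{ca}$.

For a field $Y$ put $b(r)=\frac12(Y(r)+Y(-r))$.

**Lemma 5.** Let $0<r<1$. Let $\Psi\ge0$ be a measurable functional of the restriction of a field $y$ to $[-r,r]$, vanishing when $\int_{-r}^ry>1/3$. Then
$$\mathbb E\big[\Psi(L_i);\,|B_i(T_i)|>r\big]=\int_0^\infty Q_a\big[\Psi(Y)\,v^{-1}f(b(r)/v)\big]\,da,$$
where $v=1-r$ in case (E), and $v=(1-\int_{-r}^rY)^{1/2}$ in case (F).

*Proof.* Case (F) is [N, Proposition 2] with $t=1$. The cutoff function appearing there equals 1 wherever $\Psi\neq0$.

For (E), take the local time field $L$ at the hitting time of 1, and put $c=1/(2(1-r))$. By the Ray–Knight theorem, $L(r)$ has density $ce^{-cz}$. By reversibility, the field on $[-r,r]$ therefore has law
$$ce^{-cY(r)}\int_0^\infty Q_a^+(dY)\,da,$$
where $Q_a^+$ is $Q_a$ conditioned to have dimension 2 on the right. The motion leaves $(-1,1)$ at 1 exactly when $L$ dies out before reaching level $-1$. Given the field on $[-r,r]$, this has probability $e^{-cY(-r)}$. Multiply by this factor and add the mirror image. ∎

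## 3. Estimates for the model

For $a\in(0,\infty)^m$, let $Y_1,\dots,Y_m$ be independent under $\mathbf P_a$, with laws $Q_{a_i}$. Let $\zeta_i$ be the extinction time of the zero-dimensional half of $Y_i$. Let $\mathcal H$ be the $\sigma$-field generated by all the orientations and all the $\zeta_i$. For nonempty $S\subset[m]$ define
$$J_S=\int_{\mathbb R}\prod_{i\in S}Y_i^{q_i},\qquad R_S=\sup\Big\{|x|:\prod_{i\in S}Y_i(x)>0\Big\},\qquad \Lambda_S(r)=r\prod_{i\in S}(a_i\vee r)^{q_i}.$$
We drop the subscript when $S=[m]$. The radius $R_S$ is $\mathcal H$-measurable, and $R_{\{i\}}=\infty$. Moreover,
$$R_{S\setminus\{i\}}\wedge\zeta_i\le R_S\le R_{S\setminus\{i\}},\qquad \Lambda_S(r)\le\Lambda_S(cr)\le c^\gamma\Lambda_S(r)\quad(c\ge1).\tag{3.1}$$

**Convention.** The letter $Z$ denotes a random variable $\ge1$, which may change at each occurrence. Each of its moments is bounded uniformly in $a$ and in the choice of the radius $r$ below. Sums, products and bounded positive powers of such variables are of the same kind.

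**Lemma 6.** Let $r\in(0,\infty)$ be $\mathcal H$-measurable.

(a) $\zeta_i\ge a_i/Z$. Also $R_S\ge R\ge a^*/Z$, where $a^*$ is the second smallest coordinate of $a$.

(b) $\sup_{|x|\le r}|Y_i(x)-a_i|\le Z(r+\sqrt{a_ir})$.

(c) On $\{r\le R_S\}$ we have $\int_{-r}^r\prod_{i\in S}Y_i^{q_i}\ge\Lambda_S(r)/Z$.

*Proof.* (a) The first claim holds because $a_i/(2\zeta_i)$ is standard exponential. For the second, start from the index with the smallest $a_i$ and add the other indices one at a time, using (3.1).

(b) Condition on $\mathcal H$, and let $e$ denote a first coordinate vector. One half of $\sqrt{Y_i}$ is $|\sqrt{a_i}\,e+w(x)|$, with $w$ a planar Brownian motion. The other is $|\sqrt{a_i}(1-x/\zeta_i)e+w(x)|$ for $x\le\zeta_i$, with $w$ a bridge from 0 to 0, and is zero afterwards. In both cases $|w|\le Z\sqrt r$ up to time $r$. Also
$$\sqrt{a_i}\,(r\wedge\zeta_i)/\zeta_i\le\sqrt{a_i/\zeta_i}\,\sqrt r .$$
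So $|\sqrt{Y_i}-\sqrt{a_i}|\le Z\sqrt r$ on $[-r,r]$, which gives (b).

(c) Condition on $\mathcal H$ and scale so that $r=1$. On one side of the origin, say on $[0,1)$, all the fields $Y_i$, $i\in S$, are positive. Take first coordinates in the representations above. On $[0,\frac12]$ we get $Y_i\ge(h_i+w_i)^2$. Here $h_i\ge\sqrt{a_i}/2$ is a deterministic function, and $w_i$ is a linear Brownian motion or a bridge of duration at least 1. In either case the law of $w_i$ on $[0,\frac12]$ has density at most $\sqrt2$ with respect to Wiener measure.

For $0<\theta\le\frac14$, let $V_i$ be the Lebesgue measure of
$$\{x\in[0,\tfrac12]:|h_i(x)+w_i(x)|\le\theta\sqrt{a_i\vee1}\}.$$
Bounding each Gaussian transition density by its maximum gives, with $x_0=0$,
$$\mathbf E V_i^n\le\sqrt2\,n!\int_{0<x_1<\dots<x_n<1/2}\prod_{l=1}^n\frac{\theta\sqrt{a_i\vee1}}{\sqrt{x_l-x_{l-1}}}\,dx\le C_n\theta^n(a_i\vee1)^{n/2}.$$
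If $a_i\ge1$, then $V_i>0$ also forces $\sup_{[0,1/2]}|w_i|\ge\sqrt{a_i}/4$, which has probability at most $Ce^{-a_i/16}$. Use Markov's inequality, and for $a_i\ge1$ take the geometric mean of the two bounds. This gives
$$\mathbf P\big(V_i>1/(4m)\big)\le C_n\theta^{n/2}\quad\text{uniformly in }a_i.$$
If $V_i\le1/(4m)$ for all $i\in S$, the integral in (c) is at least $\frac14\theta^{2\gamma}\Lambda_S(1)$. Since $n$ is arbitrary, (c) follows. ∎

The same argument with $a_i=0$ shows that
$$\int_0^1U(x)^qdx\ \text{ has all negative moments if } U\text{ is a }\mathrm{BESQ}^2_0\text{ and }q>0.\tag{3.2}$$
By (c), $J_S=\infty$ almost surely on $\{R_S=\infty\}$.

Below, $s$ is complex with $\sigma=\operatorname{Re}s>0$, and $\infty^{-s}=0$. All bounds are uniform in $\operatorname{Im}s$ and locally uniform in $\sigma$.

**Lemma 7 (replacing a field by a constant).** Let $|S|\ge2$, $i\in S$ and $S'=S\setminus\{i\}$. Put
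$$r=R_{S'}\wedge a_i,\qquad u=r/a_i,\qquad J'=a_i^{q_i}J_{S'},\qquad\Delta=J_S^{-s}-(J')^{-s}.$$
Then $J_S\wedge J'\ge\Lambda_S(r)/Z$, and
$$|\Delta|\le(1+|s|)\,Z\sqrt u\,\Lambda_S(r)^{-\sigma},\qquad|\mathbf E_a\Delta|\le(1+|s|)^2\,\mathbf E_a\big[Zu\,\Lambda_S(r)^{-\sigma}\big].$$

*Proof.* Since $r\le a_i$, Lemma 6(c) gives $J'\ge\Lambda_S(r)/Z$. Since $R_S\ge r\wedge\zeta_i\ge r/Z$, it also gives $J_S\ge\Lambda_S(r)/Z$. On $\{R_{S'}\ge a_i\}$ we have $u=1$, and these two bounds suffice.

Now work on $\{R_{S'}<a_i\}$. This event is determined by the fields other than $Y_i$, and so are $r$, $J'$ and the probability measure
$$\omega(dx)=J_{S'}^{-1}\prod_{j\in S'}Y_j(x)^{q_j}dx,$$
which is carried by $[-r,r]$. We have $J_S=J'(1+\eta)$, where
$$\eta=\int\big((Y_i/a_i)^{q_i}-1\big)d\omega .$$
Put $\eta_0=q_i\int(Y_i/a_i-1)\,d\omega$. By Lemma 6(b), $|Y_i/a_i-1|\le Z\sqrt u$ on $[-r,r]$. For all $y\ge0$ we have $|y^q-1-q(y-1)|\le C_q(y-1)^2(1+y)^q$. Hence
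$$|\eta|\le Z\sqrt u,\qquad|\eta-\eta_0|\le Zu .$$
The conditional mean of $\eta_0$ given the other fields is $q_i\int|x|\,\omega(dx)/a_i$, which lies in $[0,q_iu]$.

Use Taylor's formula when $|\eta|\le\frac12$, and the triangle inequality otherwise. This gives
$$|\Delta|\le C(1+|s|)|\eta|(J_S\wedge J')^{-\sigma},\qquad |\Delta+s\eta (J')^{-s}|\le C(1+|s|)^2\eta^2(J_S\wedge J')^{-\sigma}.$$
The first inequality gives the bound on $|\Delta|$. In the second, replace $\eta$ by $\eta_0$ on the left and condition on the other fields. This gives the bound on $|\mathbf E_a\Delta|$. ∎

For the rest of this section suppose that $a_1\le\dots\le a_m$. For $2\le k\le m$ put
$$W_k(a)=\sum_{j=2}^ka_j\,\Lambda_{[k]}(a_j)^{-\sigma}.$$
The function $r\mapsto r\Lambda_{[k]}(r)^{-\sigma}$ is a power of $r$, hence monotone, between consecutive $a_j$. Together with (3.1), this gives for $c\geq1$
$$r\Lambda_{[k]}(r)^{-\sigma}\le c^{\sigma\gamma}\,W_k(a)\qquad\text{if } a_2/c\le r\le a_k .\tag{3.3}$$
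If $k=m$ and $\sigma\ge1/\gamma$, the function is nonincreasing for $r\geq a_m$. In that case the restriction $r\le a_m$ can be dropped.

Write $b_i(r)=\frac12(Y_i(r)+Y_i(-r))$ and define
$$D_k(a;s)=\mathbf E_aJ_{[k]}^{-s}-a_k^{-sq_k}\mathbf E_aJ_{[k-1]}^{-s},\qquad H_i(a;s)=\mathbf E_a\big[(b_i(R)-a_i)J^{-s};R<\infty\big].$$
Lemma 6 and (3.3) give the crude bounds
$$\mathbf E_aJ^{-\sigma}\le C\Lambda(a_2)^{-\sigma},\qquad \mathbf E_a\big[|b_i(R)-a_i|J^{-\sigma};R<\infty\big]\le Ca_m\Lambda(a_2)^{-\sigma},\tag{3.4}$$
the second for $\sigma\ge1/\gamma$. Likewise, every $J_{[k]}$ has all negative moments. So $D_k$ is holomorphic for $\sigma>0$, and $H_i$ is holomorphic for $\sigma>1/\gamma$.

**Lemma 8.** For $\sigma>1/\gamma$,
$$|D_k(a;s)|\le C(1+|s|)^2\,W_k(a)/a_k,\qquad|H_i(a;s)|\le C(1+|s|)\,W_m(a).$$

*Proof.* For $D_k$, apply Lemma 7 with $S=[k]$ and $i=k$. Here $a_2/Z\le r\le a_k$, so (3.3) gives the bound.

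For $H_i$, use the notation of Lemma 7 with $S=[m]$. On $\{R_{S'}\ge a_i,\ R<\infty\}$ we have $R\ge a_i\wedge\zeta_i\ge a_i/Z$. By Lemma 6 and (3.3), the integrand is then at most $ZR\Lambda(R)^{-\sigma}\le ZW_m$ in modulus.

On $\{R_{S'}<a_i\}$ we have $r=R_{S'}\ge R\ge a_2/Z$. Write the integrand as
$$(b_i(r)-a_i)(J')^{-s}+(b_i(r)-a_i)\Delta+(b_i(R)-b_i(r))J^{-s}.$$

* Given the other fields, the first term has mean $r(J')^{-s}$.
* The second is at most $(1+|s|)Zr\Lambda(r)^{-\sigma}$ in modulus, because $\sqrt{a_ir}\sqrt u=r$.
* By (3.1), the third vanishes unless $\zeta_i<r$. In that case $a_i\le Zr$, so $|b_i(R)-b_i(r)|\le Zr$.

Each term therefore contributes at most $(1+|s|)\mathbf E_a[Zr\Lambda(r)^{-\sigma}]$. Now apply (3.3). ∎

## 4. The expansion in the model

Put $F(a)=\prod_if(a_i)$. For $1\le i\le m$ define
$$p_0(\varepsilon)=\int F(a)\,\mathbf P_a(J<\varepsilon)\,da,\qquad p_i(\varepsilon)=\int\partial_iF(a)\,\mathbf E_a[b_i(R)-a_i;\,J<\varepsilon]\,da .$$

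**Proposition 9.** The conclusions of Theorem 2 hold with $p_0(\varepsilon)$ in place of $\mathbb P(X<\varepsilon)$. For $i\ge1$ and every $\sigma<\beta$, $p_i(\varepsilon)=O(\varepsilon^\sigma)$.

*Proof.* **Sectors.** Split $(0,\infty)^m$ into $m!$ sectors according to the order of the coordinates. In each sector relabel the indices, including those of the $q_i$, so that $a_1<\dots<a_m$. Substitute
$$a_i=t_it_{i+1}\cdots t_m,\qquad t_1,\dots,t_{m-1}\in(0,1),\quad t_m>0 .$$
Then
$$da=\prod_{l=1}^mt_l^{l-1}dt_l,\qquad\Lambda(a_j)=\prod_{l=j}^mt_l^{\gamma_l}.\tag{4.1}$$
Put $z_l=l-s\gamma_l$. For $l\ge2$,
$$\operatorname{Re}z_l>0\ \text{ if }\sigma<\alpha,\qquad \operatorname{Re}z_l>-1\ \text{ if }\sigma<\beta.\tag{4.2}$$

As functions of $t$, both $F$ and $\partial_iF$ are smooth on $[0,1]^{m-1}\times[0,\infty)$. They and all their derivatives decay faster than any power of $t_m$, uniformly in the other variables.

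Note that $1/\gamma<\alpha$. By (3.4), (4.1) and (4.2), the integrals
$$M_0(s)=\int F(a)\,\mathbf E_aJ^{-s}\,da,\qquad M_i(s)=\int\partial_iF(a)\,H_i(a;s)\,da$$
converge absolutely for $1/\gamma<\sigma<\alpha$. In this strip Fubini's theorem gives
$$M_i(s)/s=\int_0^\infty p_i(\varepsilon)\,\varepsilon^{-s-1}d\varepsilon\qquad(0\le i\le m).\tag{4.3}$$

**Continuation of $M_0$.** Since $J_{[1]}=\infty$, we have the telescoping sum
$$\mathbf E_aJ^{-s}=\sum_{k=2}^mD_k(a;s)\prod_{i>k}a_i^{-sq_i}.$$
By scaling, $D_k(a;s)=a_k^{-s\gamma_k}d_k(t_1,\dots,t_{k-1};s)$, where $d_k$ is the value of $D_k$ when $a_k=1$. Lemma 8 gives
$$|d_k|\prod_{l<k}t_l^{l-1}\le C(1+|s|)^2\sum_{j=2}^k\ \prod_{l<j}t_l^{l-1}\prod_{l=j}^{k-1}t_l^{\,l-\sigma\gamma_l}.\tag{4.4}$$
By (4.2), the right side is integrable over $(0,1)^{k-1}$ for $\sigma<\beta$. The contribution of the sector to $M_0$ is
$$\sum_{k=2}^m\int_{(0,1)^{k-1}}d_k\,I_k\prod_{l<k}t_l^{l-1}dt_l,\qquad\text{where}\quad I_k=\int F\prod_{l=k}^mt_l^{z_l-1}dt_l .\tag{4.5}$$
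In $I_k$, integrate by parts once in each of $t_k,\dots,t_{m-1}$, and $\nu\geq1$ times in $t_m$, using
$$\int_0^1t^{z-1}\phi\,dt=\frac1z\Big(\phi(1)-\int_0^1t^z\phi'\,dt\Big),$$
$$\int_0^\infty t^{z-1}\phi\,dt=\frac{(-1)^\nu}{z(z+1)\cdots(z+\nu-1)}\int_0^\infty t^{z+\nu-1}\phi^{(\nu)}dt .$$
By (4.2), $z_k\cdots z_mI_k$ extends holomorphically to $1/\gamma<\sigma<\beta$. Since $\nu$ is arbitrary, it decays faster than any power of $|\operatorname{Im}s|$, uniformly in $t_1,\dots,t_{k-1}$.

By (4.4), $M_0$ therefore extends meromorphically to this strip, with the same rapid decay. Its poles lie in $\mathcal E$ and have order at most $m-1$.

**Continuation of $M_i$ for $i\ge1$.** By scaling, $H_i=t_m^{1-s\gamma}h_i(t_1,\dots,t_{m-1};s)$. By Lemma 8, $h_i$ satisfies (4.4) with $k=m$. The remaining integral is $\int_0^\infty t_m^{z_m}\,\partial_iF\,dt_m$. It is holomorphic for $\sigma<\beta$, and it decays rapidly by integration by parts. So $M_i$ is holomorphic and rapidly decaying in the whole strip.

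**Inversion.** Mellin inversion in (4.3) gives
$$p_i(\varepsilon)=\frac1{2\pi \mathrm i}\int_{\operatorname{Re}s=\sigma_0}M_i(s)\,\varepsilon^s\,\frac{ds}s,\qquad 1/\gamma<\sigma_0<\alpha .$$
This holds for every $\varepsilon>0$, because the left side is left-continuous and the right side is continuous. Move the contour to $\operatorname{Re}s=\sigma\in(\max\mathcal E,\beta)$. We obtain $p_i=O(\varepsilon^\sigma)$ for $i\ge1$. We also obtain the expansion of $p_0$, with
$$P_\lambda(\log\varepsilon)\,\varepsilon^\lambda=-\operatorname{Res}_{s=\lambda}\big(M_0(s)\varepsilon^s/s\big).$$

**The residues.** Assume (1.2). A sector can contribute a pole at $\lambda$ only if $z_n(\lambda)=0$ for some $n\ge2$, that is, if $\alpha_{[n]}=\lambda$. In that case
$$z_l(\lambda)=\sum_{i=n+1}^l(1-\lambda q_i)>0\qquad (l>n).$$
So $n$ is unique, the pole is at most simple, and it comes only from the terms $k\le n$ of (4.5).

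Multiply $I_k$ by $z_n$ and let $s\to\lambda$. By the integration by parts formulas, the $t_n$-integration becomes evaluation at $t_n=0$. There $F=f(0)^n\prod_{i>n}f(a_i)$, which does not depend on $t_1,\dots,t_{n-1}$. Hence
$$z_nI_k\to f(0)^n\prod_{l=k}^{n-1}\frac1{l-\lambda\gamma_l}\int_{0<a_{n+1}<\dots<a_m}\ \prod_{i>n}a_i^{-\lambda q_i}f(a_i)\,da_i .$$
Now sum over the sectors in which the $n$ smallest coordinates are indexed by a given set $S$. Summing the last integral over the orderings of the complement of $S$ gives $\prod_{i\notin S}\mu(\lambda q_i)$. Since $z_n=-\gamma_n(s-\lambda)$ and $\lambda\gamma_n=n$, we obtain (1.3) with
$$\kappa_S=\frac1n\sum_{\text{orderings of }S}\ \sum_{k=2}^n\ \prod_{l=k}^{n-1}\frac1{l-\alpha_S\gamma_l}\int_{(0,1)^{k-1}}d_k(t;\alpha_S)\prod_{l<k}t_l^{l-1}dt_l,\qquad n=|S| .\tag{4.6}$$
This involves only $(q_i)_{i\in S}$, and it does not involve $f$.

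For a pair $S=\{i,j\}$, formula (4.6) reads
$$\kappa_S=\frac12\int_0^1\big(\mathbf E_{(t,1)}+\mathbf E_{(1,t)}\big)\big[J_S^{-2/\gamma_S}\big]\,dt .$$
This is finite by (4.4). It is positive because $J_S<\infty$ whenever the two orientations differ. Finally, substitute $(a,b)=\rho(t,1)$ and $(a,b)=\rho(1,t)$ in the definition of $\kappa(q_i,q_j)$. By scaling and the identity
$$\int_0^\infty\rho\,\mathbf 1\{\rho^{\gamma_S}J_S<1\}\,d\rho=\tfrac12J_S^{-2/\gamma_S},$$
we get $\kappa(q_i,q_j)=\kappa_S$. ∎

## 5. Comparison with the Brownian motions

**Proposition 10.** In both cases, for every $\sigma<\beta$,
$$\mathbb P(X<\varepsilon)=p_0(\varepsilon)+\sum_{i=1}^mp_i(\varepsilon)+O(\varepsilon^\sigma).$$

*Proof.* Fix $\sigma\in(\alpha,\beta)$ and $0<\delta\le1/(4\gamma)$, and put $K=\varepsilon^{-\delta}$. It suffices to obtain the error $O(K^{c}\varepsilon^\sigma)$ with $c$ independent of $\delta$. Call a quantity *negligible* if it is $O(\varepsilon^n)$ for every $n$. Every event of the form $\{Z\geq cK^{\theta}\}$, with $c,\theta>0$ fixed, has negligible probability.

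Let $r=r(a)$ be the largest number in $2^{\mathbb Z}$ with $\Lambda(r)\le K^\gamma\varepsilon$. Then
$$2^{-\gamma}K^\gamma\varepsilon<\Lambda(r)\le K^\gamma\varepsilon,\qquad r\le K\varepsilon^{1/\gamma}\le K^{-3}.\tag{5.1}$$
For $a\in(0,K]^m$ we also have $r\ge2^{-\gamma}\varepsilon$. So $r$ takes $O(\log(1/\varepsilon))$ values on this cube. Define
$$A=\{a\in(0,K]^m:\ a^*\le Kr(a)\}.$$
On $A$, within each sector, (5.1) and (3.3) give
$$r\le(K^\gamma\varepsilon)^\sigma\, r\Lambda(r)^{-\sigma}\le K^{2\sigma\gamma}\varepsilon^\sigma W_m(a).$$
Integrating with (4.1) and (4.2), we get
$$\int_Ar(a)\,da\le CK^{2\sigma\gamma+m+1}\varepsilon^\sigma.\tag{5.2}$$
Errors of size $O(K\int_Ar\,da)$ are therefore acceptable.

**Step 1: $\mathbb P(X<\varepsilon,\ \ell\notin A)$ is negligible.** The event $\{\max_i\ell_i>K\}$ is negligible. We claim that, outside a further negligible event, the following hold for every $i$ and every value $r$ taken on the cube.

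(i) If $Kr<\ell_i\le K$, then $L_i\ge\ell_i/4$ on $[-r,r]$.

(ii) $\int_{-r}^rL_i^{q_i}\ge K^{-1}r^{1+q_i}$.

For (i), fix $u\in2^{\mathbb Z}\cap[Kr/2,K]$. Consider the local time field of $B_i$ at the time when its local time at 0 first exceeds $u$. By the Ray–Knight theorem and Lemma 6(b), it is at least $u/2$ on $[-r,r]$ outside a negligible event, since $r/u\le 2/K$. Take a union bound over $u$ and $r$. Then choose $u\in[\ell_i/2,\ell_i)$ and use that local times increase in time.

For (ii), since $r\le K^{-3}$, the motion $B_i$ hits $r$ or $-r$ before time $T_i$ outside a negligible event. Apply the Ray–Knight theorem at each of these two hitting times, together with scaling and (3.2).

Now suppose that $\ell\in(0,K]^m\setminus A$, and take $a=\ell$ and $r=r(\ell)$. At most one index $j$ has $\ell_j\le Kr$. If there is such an index, apply (ii) to it and (i) to the others. This gives
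$$X\ge4^{-\gamma}K^{-1-q_j}\Lambda(r)\ge8^{-\gamma}K^{\gamma-1-q_j}\varepsilon>\varepsilon$$
for small $\varepsilon$, because $\gamma>1+q_j$. If there is no such index, then $X\ge4^{-\gamma}\Lambda(r)>\varepsilon$.

**Step 2: localisation in the model.** For fields $y_1,\dots,y_m$, write $\Pi=\prod_i y_i^{q_i}$ and $r=r(y_1(0),\dots,y_m(0))$. Define the events
$$U^+=\Big\{\int_{-r}^r\Pi<\varepsilon\Big\},\qquad U^-=U^+\cap\{\Pi(r)=\Pi(-r)=0\}.$$
Each of our fields is positive exactly on an interval containing 0. So for the Brownian local times, $U^-\subset\{X<\varepsilon\}\subset U^+$. In the model,
$$U^-=\{J<\varepsilon,\ R\le r\}\subset\{J<\varepsilon\}\subset U^+ .$$
By Lemma 6(c) and (5.1),
$$\mathbf P_a(U^+\setminus U^-)\ \text{ is negligible, uniformly in }a.\tag{5.3}$$
If $a^*>Kr(a)$, then $\mathbf P_a(U^-)$ is also uniformly negligible, by Lemma 6(a).

On $\{J<1\}$ we have $R^\gamma\le\Lambda(R)\le Z$, and so $|b_i(R)-a_i|\le Z(1+a_i)$. The Cauchy–Schwarz inequality and the decay of $F$ and $\partial_iF$ now give
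$$\sum_{i=0}^mp_i(\varepsilon)=\int_A\mathbf E_a\Big[F(a)+\sum_{i=1}^m\partial_iF(a)\,(b_i(R)-a_i);\ U^-\Big]da+\text{negligible}.\tag{5.4}$$

**Step 3: endpoints.** In case (E), $|B_i(T_i)|=1>r$. In case (F), the pair $(\ell_i,|B_i(1)|)$ has the bounded density $\sqrt{2/\pi}\,(a+y)e^{-(a+y)^2/2}$. So in both cases
$$\mathbb P\big(\ell\in A,\ |B_i(T_i)|\le r(\ell)\text{ for some }i\big)\le C\int_Ar\,da .$$

**Step 4: change of measure.** Let $G$ be the event that all $m$ fields are at most $4K$ on $[-r,r]$. Its complement is negligible for the Brownian local times. By Lemma 6(b), it is also negligible under $\mathbf P_a$, uniformly in $a\in A$. On $G$ we have $\int_{-r}^ry_i\le8Kr\le8K^{-2}$, which is less than $1/3$ for small $\varepsilon$.

Partition $A$ according to the value of $r$, and apply Lemma 5 to each motion. This gives
$$\mathbb P\big(U^\pm\cap G,\ \ell\in A,\ \min_i|B_i(T_i)|>r\big)=\int_A\mathbf E_a[\Phi;\,U^\pm\cap G]\,da,$$
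where $\Phi=\prod_iv_i^{-1}f(b_i(r)/v_i)$.

On $G$ we have $|v_i-1|\le8Kr$. The function $v^{-1}f(b/v)$ and its $v$-derivative are bounded for $b\ge0$ and $v\in[\frac12,1]$. Also, $F$ has bounded second derivatives. So $\Phi$ is bounded on $G$, and there
$$\Phi=F(a)+\sum_i\partial_iF(a)\,(b_i(r)-a_i)+O\Big(Kr+\sum_i(b_i(r)-a_i)^2\Big).$$
By Lemma 6(b), $\mathbf E_a(b_i(r)-a_i)^2\le CKr$ for $a\in A$.

Since $A$ has volume at most $K^m$, (5.3) shows that the integrals for $U^+$ and $U^-$ differ negligibly. Combine this with Steps 1 and 3, and remove $G$ by Cauchy–Schwarz. We obtain
$$\mathbb P(X<\varepsilon)=\int_A\mathbf E_a\Big[F(a)+\sum_i\partial_iF(a)\,(b_i(r)-a_i);\ U^-\Big]da+O\Big(K\!\int_Ar\,da\Big)+\text{negligible}.\tag{5.5}$$

**Step 5: optional stopping.** Fix $a$. Let $\mathcal F_\rho$ be generated by the orientations and by all the fields restricted to $[-\rho,\rho]$. The two halves of $Y_i$ have drifts 2 and 0, so $b_i(\rho)-\rho$ is an $(\mathcal F_\rho)$-martingale.

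The radius $R$ is a stopping time, since $\{R\le\rho\}=\{\Pi(\rho)=\Pi(-\rho)=0\}$. Moreover, $U^-\in\mathcal F_{R\wedge r}$. Optional stopping gives
$$\mathbf E_a[b_i(r)-b_i(R);\,U^-]=\mathbf E_a[r-R;\,U^-]\in[0,r].$$
So the main terms of (5.4) and (5.5) differ by $O(\int_Ar\,da)$. With (5.2), this proves the proposition. ∎

## 6. Proofs of the theorems

**Theorem 2** follows from Propositions 9 and 10. **Corollary 3** is its special case $q_1=\dots=q_m=1$.

**Theorem 1.** The smallest element of $\mathcal E$ is $\alpha$. The sets with $|S|\geq 2$ and $\alpha_S=\alpha$ are the $N$ maximal pairs. If $i$ lies outside such a pair, then $q_i$ is at most the second largest exponent, so $\alpha q_i<1$. Thus (1.2) holds for $\lambda=\alpha$. All $N$ pairs give the same term in (1.3), and the rest of the expansion is $O(\varepsilon^{\alpha+c})$ for some $c>0$. ∎

**Theorem 4.** Let $g\ge0$ be smooth and compactly supported on $[0,\infty)^m$. In the proof of Proposition 10, insert the bounded factor $g(\ell)$ on the Brownian side and $g(a)$ in the model. All error estimates are unchanged. So that proposition holds for $\mathbb E[g(\ell);X<\varepsilon]$, with $gF$ and $g\,\partial_iF$ in place of $F$ and $\partial_iF$ in the definitions of $p_0$ and $p_i$.

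The continuation and inversion in Section 4 use only the smoothness and rapid decay of these weights. The residue at $\alpha$ is again obtained by setting $t_2=0$, which sets the two smallest coordinates of $a$ to zero. Therefore
$$\varepsilon^{-\alpha}\,\mathbb E[g(\ell);X<\varepsilon]\longrightarrow\sum_{|S|=2:\ \alpha_S=\alpha}\kappa_S\,f(0)^2\int g(a)\big|_{a_j=0,\ j\in S}\ \prod_{i\notin S}a_i^{-\alpha q_i}f(a_i)\,da_i .$$
Dividing by the asymptotic formula of Theorem 1 gives vague convergence to the stated law. Since that law is a probability measure, the convergence is weak. ∎
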